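\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{conj}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Prob}{Prob}

\title{\textbf{Gaps between tuples of reduced residues:\\ a short proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Montgomery and Vaughan proved a conjecture of Erd\H{o}s on the gaps between
reduced residues, and Aryan extended their theorem to tuples. We give a short
elementary proof of both results.
\end{abstract}

\section*{Introduction}

Cram\'er \cite{C} proved in 1936 that, on the Riemann hypothesis, the squares
of the gaps between the primes below $x$ add up to $O(x(\log x)^{3+\epsilon})$.
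Four years later Erd\H{o}s posed a problem of the same kind, with the primes
replaced by the integers coprime to a given modulus $q$. We write
$P=\phi(q)/q$ for the density of these integers.

\begin{conj}[Erd\H{o}s \cite{E}]
If $a_1<a_2<\cdots$ are the positive integers coprime to $q$, then
$$\sum_{i=1}^{\phi(q)}(a_{i+1}-a_i)^2\ll \phi(q)P^{-2}.$$
\end{conj}

\noindent Hooley \cite{H} obtained the corresponding bound for each exponent
$\lambda<2$, and Hausman and Shapiro \cite{HS} obtained a weaker bound at
$\lambda=2$. The problem was solved, for every $\lambda>0$, by Montgomery and
Vaughan \cite{MV} in 1986. Aryan \cite{A1} then carried their theorem over to
tuples, and it is his result that we prove here.

For a set $\D=\{h_1,\dots,h_s\}$ of $s$ integers, denote by $\nu_p(\D)$ the
number of classes modulo $p$ that it meets. The set is \emph{admissible} when
it misses a class modulo every prime. Put
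$$\phi_{\D}(q)=\prod_{p\mid q}\big(p-\nu_p(\D)\big),\qquad
P_{\D}=\prod_{p\mid q}\Big(1-\frac{\nu_p(\D)}{p}\Big).$$
We say that an integer $a$ is a \emph{survivor} if $a+h_1,\dots,a+h_s$ are all
coprime to $q$. For square-free $q$ the survivors fill $\phi_{\D}(q)=qP_{\D}$
classes modulo $q$.

\begin{theorem}\label{main}
Suppose that $q$ is square-free, $\D$ is an admissible set of $s$ integers, and
$\lambda>0$. If $a_1<a_2<\cdots$ are the positive survivors, then
$$V^{\D}_{\lambda}(q):=\sum_{i=1}^{\phi_{\D}(q)}(a_{i+1}-a_i)^{\lambda}
\ll \phi_{\D}(q)P_{\D}^{-\lambda}\ll \phi_{\D}(q)P^{-s\lambda},$$
with implied constants depending only on $s$ and $\lambda$.
\end{theorem}

\noindent This is Theorem 0.1 of \cite{A1}, where the constant is allowed to
depend on $\D$ itself. The survivors depend only on the primes dividing $q$, so
a general modulus reduces to a square-free one by periodicity. The case
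$\D=\{0\}$ is the theorem of Montgomery and Vaughan on gaps.

The proofs in \cite{MV} and \cite{A1} go through the high central moments of the
number of survivors in an interval. One estimate for these moments comes from
exponential sums and the Fundamental Lemma of \cite{MV}. A second, for moduli
with only large prime factors, comes from a comparison with the binomial
distribution. The two are then joined by means of an upper bound sieve. In
\cite{A2} Aryan streamlined the exponential sums and sharpened the moment
bounds, again using the lemmas of \cite{MV}.

We neither use nor reprove these moment bounds. For Theorem \ref{main} it is
enough to know that an interval is rarely \emph{empty}, and we show this
directly. The smallest primes are avoided by passing to one arithmetic
progression. All the other primes, whatever their size, are handled by one
inequality for independent random sets. The only result on primes that we quote
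is the elementary bound of Chebyshev type \cite[Theorem 415]{HW}
\begin{equation}\label{cheb}
\prod_{p\le y}p\le 4^{y}\qquad(y\ge1).
\end{equation}

\section*{Acknowledgments}

The closest earlier argument that we know is due to Banks, Ford and Tao
\cite{BFT}. They sieve an interval by one random class modulo each prime, note
that the normalized number of remaining integers is a martingale, and apply
Azuma's inequality to the primes of medium size, using other methods in the
other ranges; see also Jha \cite{J}. The idea of revealing the primes one at a
time is taken from there. Lemma \ref{cover} is proved by the classical
exponential moment method for martingales, as in Freedman \cite{F}, with a
parameter that changes from step to step. Passing to a progression is the
familiar $W$-trick, and the step from empty intervals to gaps in Section 3 is
essentially that of \cite{MV} and \cite{A1}.

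\section{A probabilistic estimate}

This section involves no arithmetic. It bounds the probability that a finite set
is covered by independent random subsets, none of which is very large.

\begin{lemma}\label{cover}
Let $B_1,\dots,B_r$ be independent random subsets of a finite set $A$. Suppose
that $|B_j|\le b_j$ always, and that each element of $A$ belongs to $B_j$ with
the same probability $\rho_j<1$. Put $\delta_j=\prod_{i\le j}(1-\rho_i)$, with
$\delta_0=1$. If $t>0$ satisfies
\begin{equation}\label{cond}
\sum_{j=1}^{r}\frac{\rho_j}{1-\rho_j}\big(e^{tb_j/\delta_j}-1\big)\le\frac12,
\end{equation}
then
$$\Prob(B_1\cup\dots\cup B_r=A)\le e^{-t|A|/2}.$$
\end{lemma}

\begin{proof}
Let $\varepsilon_j$ be the $j$-th term of \eqref{cond}, so that
$(1-\rho_j)(1-\varepsilon_j)=1-\rho_je^{tb_j/\delta_j}$, and define
$$u_j=\frac{t}{\delta_j}\prod_{j<i\le r}(1-\varepsilon_i)\qquad(0\le j\le r).$$
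The product lies in $[\frac12,1]$ by \eqref{cond}. Hence $0<u_j\le t/\delta_j$
and $u_0\ge t/2$, and for $j\ge1$ we have
\begin{equation}\label{rec}
u_j\big(1-\rho_je^{u_jb_j}\big)\ge u_j(1-\rho_j)(1-\varepsilon_j)=u_{j-1}.
\end{equation}

Let $N_j$ count the elements of $A$ outside $B_1\cup\dots\cup B_j$. Once
$B_1,\dots,B_{j-1}$ are given, the variable $R=N_{j-1}-N_j$ lies in $[0,b_j]$
and has mean $\rho_jN_{j-1}$. Since $e^{x}\le1+xe^{x}$ for $x\ge0$, we have
$e^{u_jR}\le1+u_jRe^{u_jb_j}$. Therefore
\begin{align*}
\E\big(e^{-u_jN_j}\mid B_1,\dots,B_{j-1}\big)
&\le e^{-u_jN_{j-1}}\big(1+u_j\rho_jN_{j-1}e^{u_jb_j}\big)\\
&\le \exp\Big(-u_j\big(1-\rho_je^{u_jb_j}\big)N_{j-1}\Big)
\le e^{-u_{j-1}N_{j-1}},
\end{align*}
by $1+x\le e^x$ and \eqref{rec}. Thus $\E\,e^{-u_jN_j}$ is non-increasing in
$j$, and
$$\Prob(N_r=0)\le\E\,e^{-u_rN_r}\le e^{-u_0|A|}\le e^{-t|A|/2}.\qedhere$$
\end{proof}

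\begin{remark}
Azuma's inequality would charge each $B_j$ for its largest possible effect,
however unlikely it is to meet the uncovered set. In \eqref{cond} the $j$-th
term carries the factor $\rho_j$. This is why the large primes will need no
separate treatment.
\end{remark}

\section{An estimate for empty intervals}

We now apply Lemma \ref{cover} to the survivors, with $q$ and $\D$ as in
Theorem \ref{main}. Choose $n$ uniformly at random modulo $q$, and let $G(h)$ be
the probability that none of $n+1,\dots,n+h$ is a survivor.

\begin{lemma}\label{empty}
For every real $k>0$ and every integer $h\ge1$ we have
$$G(h)\ll(hP_{\D})^{-k},$$
where the implied constant depends only on $s$ and $k$.
\end{lemma}

\begin{proof}
Put $T=hP_{\D}$. As $G(h)\le1$, we may assume that $T$ is large in terms of $s$
and $k$. Let
$$z=\tfrac13\log T,\qquad W=\prod_{\substack{p\mid q\\ p\le z}}p,\qquad
L=\lfloor h/W\rfloor.$$
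By \eqref{cheb} we have $W\le4^z\le\sqrt T\le h$, and so $L\ge h/(2\sqrt T)$.

Condition on the class of $n$ modulo $W$. Since $\D$ is admissible, the Chinese
Remainder Theorem gives an integer $c\in[1,W]$ for which
$n+c+h_1,\dots,n+c+h_s$ are all coprime to $W$. The same then holds with $c$
replaced by any element of
$$A=\{c,\ c+W,\ \dots,\ c+(L-1)W\}\subseteq[1,h].$$
Let $p_1<\dots<p_r$ be the prime factors of $q$ that exceed $z$, and set
$$B_j=\big\{m\in A:\ p_j\mid(n+m+h_1)\cdots(n+m+h_s)\big\}.$$
If none of $n+1,\dots,n+h$ is a survivor, then these sets cover $A$. Under our
conditioning the classes of $n$ modulo $p_1,\dots,p_r$ are still uniform and
independent. Also $B_j$ lies in at most $s$ classes modulo $p_j$, and
$p_j\nmid W$. We are therefore in the setting of Lemma \ref{cover}, with
$$\rho_j=\frac{\nu_{p_j}(\D)}{p_j}\le\frac{s}{p_j},\qquad
b_j=s\Big(\frac{L}{p_j}+1\Big).$$
Take $t=6kz/L$. Then $e^{-t|A|/2}=T^{-k}$, so the lemma follows on averaging
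over $n$ modulo $W$, once we have checked \eqref{cond}. To do so, write
$$\frac{tb_j}{\delta_j}=6ks(\alpha_j+\beta_j),\qquad\text{where}\quad
\alpha_j=\frac{z}{p_j\delta_j},\quad \beta_j=\frac{z}{L\delta_j}.$$

First consider $\alpha_j$. For $y\ge z$, the bound \eqref{cheb} shows that
$(y,2y]$ contains at most $2y\log4/\log y\le3y/\log z$ primes. Hence
$$\sum_{y<p_j\le2y}\rho_j\le\frac{3s}{\log z}\le\frac13
\qquad\text{and}\qquad\prod_{y<p_j\le2y}(1-\rho_j)\ge\frac23.$$
If $2^{\ell}z<p_j\le2^{\ell+1}z$ with $\ell\ge0$ an integer, it follows that
$\delta_j\ge(\frac23)^{\ell+1}$, and so $\alpha_j\le\frac32(\frac34)^{\ell}$.
Summing over $\ell$, we get
\begin{equation}\label{alpha}
\alpha_j\le\frac32,\qquad\sum_{j}\rho_j\alpha_j\le\frac{18s}{\log z}.
\end{equation}

Next consider $\beta_j$. We have $L\delta_j\ge LP_{\D}\ge\frac12\sqrt T$, and
$\rho_j/\delta_j=1/\delta_j-1/\delta_{j-1}$ telescopes. Thus
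\begin{equation}\label{beta}
\beta_j\le\frac{2z}{\sqrt T}\le1,\qquad
\sum_{j}\rho_j\beta_j\le\frac{z}{L\delta_r}\le\frac{2z}{\sqrt T}.
\end{equation}

By \eqref{alpha} and \eqref{beta}, every exponent in \eqref{cond} is at most
$15ks$. Using $e^x-1\le xe^x$ and $\rho_j\le\frac13$, we find that the sum in
\eqref{cond} is at most
$$9ks\,e^{15ks}\sum_j\rho_j(\alpha_j+\beta_j)
\le9ks\,e^{15ks}\Big(\frac{18s}{\log z}+\frac{2z}{\sqrt T}\Big).$$
Since $z=\frac13\log T$, this is less than $\frac12$ when $T$ is large in terms
of $s$ and $k$.
\end{proof}

\section{Proof of Theorem \ref{main}}

It remains to pass from empty intervals to gaps. Write $d_i=a_{i+1}-a_i$ for
$1\le i\le\phi_{\D}(q)$. The intervals $[a_i,a_{i+1})$ together contain exactly
one integer from each class modulo $q$. If $d_i>2h$, then more than $h$ integers
$n$ satisfy $a_i\le n<a_{i+1}-h$, and for each of them none of $n+1,\dots,n+h$
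is a survivor. Hence
$$h\cdot\#\{i:d_i>2h\}\le qG(h).$$
Let $H=\lceil P_{\D}^{-1}\rceil$, so that $P_{\D}^{-1}\le H\le2P_{\D}^{-1}$. For
an integer $\ell\ge0$, Lemma \ref{empty} with $h=2^{\ell}H$ and $k=\lambda$
gives
$$\#\{i:d_i>2^{\ell+1}H\}\ll\frac{q}{2^{\ell}H}\,2^{-\ell\lambda}
\le\phi_{\D}(q)\,2^{-\ell(\lambda+1)}.$$
Splitting the gaps into dyadic ranges, we obtain
$$V^{\D}_{\lambda}(q)\le\phi_{\D}(q)(2H)^{\lambda}
+\sum_{\ell\ge0}(2^{\ell+2}H)^{\lambda}\,\#\{i:d_i>2^{\ell+1}H\}
\ll\phi_{\D}(q)P_{\D}^{-\lambda}.$$

Finally we compare $P_{\D}$ with $P^s$. For $p\le2s$, admissibility gives
$1-\nu_p(\D)/p\ge1/p$. For $p>2s$ we have
$$\Big(1-\frac1p\Big)^s\le1-\frac sp+\frac{s^2}{2p^2}
\le\Big(1-\frac sp\Big)\Big(1+\frac{s^2}{p^2}\Big)
\le\Big(1-\frac{\nu_p(\D)}{p}\Big)\Big(1+\frac{s^2}{p^2}\Big).$$
Multiplying over $p\mid q$ shows that $P^s\ll_sP_{\D}$, which is the second
inequality of the theorem. \qed

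\begin{thebibliography}{99}
\bibitem{A1} F. Aryan, The distribution of $k$-tuples of reduced residues.
Mathematika 61 (2015), 72--88. arXiv:1302.2296.
\bibitem{A2} F. Aryan, Distribution of squares modulo a composite number.
arXiv:1502.05062.
\bibitem{BFT} W. Banks, K. Ford and T. Tao, Large prime gaps and probabilistic
models. Invent. Math. 233 (2023), 1471--1518. arXiv:1908.08613.
\bibitem{C} H. Cram\'er, On the order of magnitude of the difference between
consecutive prime numbers. Acta Arith. 2 (1936), 23--46.
\bibitem{E} P. Erd\H{o}s, The difference of consecutive primes. Duke Math. J. 6
(1940), 438--441.
\bibitem{F} D. A. Freedman, On tail probabilities for martingales. Ann. Probab.
3 (1975), 100--118.
\bibitem{HW} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory
of Numbers}, 6th ed. Oxford University Press, 2008.
\bibitem{HS} M. Hausman and H. N. Shapiro, On the mean square distribution of
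primitive roots of unity. Comm. Pure Appl. Math. 26 (1973), 539--547.
\bibitem{H} C. Hooley, On the difference of consecutive numbers prime to $n$.
Acta Arith. 8 (1962/63), 343--347.
\bibitem{J} A. Jha, The Poisson tail conjecture for primes in short intervals.
arXiv:2605.23014.
\bibitem{MV} H. L. Montgomery and R. C. Vaughan, On the distribution of reduced
residues. Ann. of Math. (2) 123 (1986), 311--333.
\end{thebibliography}

\end{document}
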